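\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ga}{\hat{\mathbb{G}}_a}
\newcommand{\Gm}{\hat{\mathbb{G}}_m}
\newcommand{\GL}{\widehat{\mathrm{GL}}}
\newcommand{\hy}{\operatorname{hy}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sm}{\mathrm{sm}}
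\newcommand{\lc}{\ell\ell}

\numberwithin{equation}{section}

\title[Lie's second theorem in positive characteristic]
{Lie's second theorem for super Lie groups over a complete field of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of a Lie group or super Lie group over a complete field of characteristic $p>0$ is recorded by its hyper-super-algebra. What is missing is a $p$-divisible group over the valuation ring of the completed algebraic closure. A map of hyper-super-algebras is a limit of local analytic morphisms if and only if it respects this invariant. Over an algebraically closed field we classify the groups with the same hyper-super-algebra as a given one, and show that the group is locally unique exactly when the generic fibre of the invariant is isoclinic.
\end{abstract}

\maketitle

\section{Introduction}

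\subsection{Aim and results}
Over a complete field of characteristic zero, Lie's second theorem identifies local morphisms of Lie groups with maps of Lie algebras \cite[Part II, Chapter V]{Se}. In characteristic $p>0$ the Lie algebra is too small, and since the work of Dieudonn\'e \cite{D2} and Takeuchi \cite{T} its accepted substitute has been the hyper-algebra.

Hoshi, Masuoka and Takahashi \cite{HMT}, responding to a problem of Varadarajan, developed super Lie groups $G$ over any complete field of characteristic $\ne2$, with the hyper-super-algebra $\hy(G)$ as their main tool. They reduce $G$ to a Harish-Chandra pair, one member of which is still a Lie group. This leaves the basic question of Lie theory: \emph{does $\hy(G)$ determine $G$ locally, and which maps $\hy(G)\to\hy(H)$ can be integrated?} We know of no earlier answer, even for commutative Lie groups. See \cite{Gl} for the known differences between positive characteristic and characteristic zero.

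We answer the question over every complete field $\Bbbk$ of characteristic $p$, perfect or not. Let $\bK$ be the completion of an algebraic closure of $\Bbbk$, and let $\fo$ be its valuation ring. The main results are Theorems \ref{thm:reduction}, \ref{thm:main} and \ref{thm:fibre}. The first constructs an invariant of $G$ defined over $\fo$. The second shows that this invariant is the only obstruction to Lie's second theorem. The third shows that, when $\Bbbk=\bK$, the invariant takes all its possible values.

\subsection{Good reduction}
This is the subject of Section \ref{sec:reduction}. Theorem \ref{thm:reduction} gives a category equivalence between
\begin{itemize}
\item $p$-divisible formal groups over $\fo$, and
\item germs of commutative Lie groups of finite height over $\bK$.
\end{itemize}
Thus an arbitrarily small neighborhood of the identity in such a Lie group determines a $p$-divisible group over $\fo$, and in particular a special fibre.

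For any super Lie group $G$, let $X(G)$ be the $p$-divisible part of the abelianized formal group of $G_{\red}$. As a formal group it depends only on $\hy(G)$. We show that it inherits an analytic structure from $G$, and hence a model $\cX(G)$ over $\fo$. This is the invariant.

The closest results we know are in characteristic zero. There Fargues \cite{Fa} and Scholze and Weinstein \cite{SW1} compare $p$-divisible groups over a valuation ring with rigid analytic groups; see also \cite{Ge}. Those groups must be taken globally, since their germs are additive. The full faithfulness in our theorem resembles the theorems of Tate \cite{Ta} and de Jong \cite{dJ} over discrete valuation rings. Over $\fo$, however, a homomorphism of generic fibres need not extend. It extends precisely when it converges.

\subsection{Lie's second theorem}
This is proved in Section \ref{sec:main}. The divergent endomorphisms $\sum c_ix^{p^i}$ of the additive group show that in general one can only hope to approximate a map $f:\hy(G)\to\hy(H)$ by local morphisms. Theorem \ref{thm:main} states that \emph{$f$ can be approximated to every order by local morphisms defined over $\Bbbk$ if and only if the induced map $X(G)\to X(H)$ extends to $\cX(G)\to\cX(H)$.}

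It follows that the pair $(\hy(G),\cX(G))$ is a complete invariant of $G$ up to local isomorphism. If $G_{\red}$ is linear, then $\hy(G)$ alone is a complete invariant. If the formal group of $G_{\red}$ is perfect, then every $f$ comes from a unique local morphism, as in characteristic zero.

\subsection{Groups with the same hyper-super-algebra}
These are classified in Section \ref{sec:fibre} when $\Bbbk$ is algebraically closed. In particular, \emph{$\hy(G)$ then determines $G$ locally if and only if $X(G)$ is isoclinic.} Over every $\Bbbk$, including $\mathbb{F}_p((T))$, we construct two commutative Lie groups of dimension $2$ which have isomorphic hyper-algebras but are not locally isomorphic.

\subsection{Key tools}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:subgroups} proves that every formal subgroup of a Lie group has a largest convergent subgroup, which receives all convergent maps. This controls derived groups, images and quotients, and it is what allows an imperfect base field. Section \ref{sec:formal} is purely formal. It follows Dieudonn\'e's structure theory \cite{D1,D2}, and we claim no novelty for it.

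Besides the classical theory of formal groups and the category equivalence of \cite{HMT}, we use Andr\'e's form of Artin approximation \cite{An} and two theorems of Kedlaya \cite{K1,K2}. They are stated where they are needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is a field of characteristic $p>0$, complete for a non-trivial absolute value, and $\bK$, $\fo$ are as above. We follow \cite{HMT} for the notation concerning super Lie groups.

\begin{convention}
The prime $p=2$ is allowed. In that case all super Lie groups and hyper-super-algebras are supposed to be purely even.
\end{convention}

\subsection{Formal groups}
A \emph{formal group} $S$ is the formal spectrum of a Noetherian complete Hopf algebra \cite[Definition 3.3]{HMT}. It is connected, but it need not be smooth or commutative. Continuous duality $S\mapsto\hy(S)$ identifies formal groups with hyper-algebras of finite type \cite[Theorem 3.15]{HMT}.

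A \emph{formal map} into $S$ is a morphism from some $\operatorname{Spf}\Bbbk[[t_1,\dots,t_m]]$. It is a \emph{curve} if $m=1$. A homomorphism is \emph{surjective} if its image is the whole target, and is an \emph{isogeny} if its kernel is also finite. We use the following standard facts; see \cite{D2,Ga,Ma,T}.

\begin{itemize}
\item[(F1)] Quotients by normal subgroups exist, the isomorphism theorems hold, and dimension is additive. Quotients of smooth groups are smooth. A proper subgroup of a smooth group has smaller dimension. A group $S$ is smooth if and only if $\dim\Lie(S)=\dim S$. A surjection with smooth kernel has a section as a map of formal schemes.

\item[(F2)] For $q=p^r$ let $\Fr^r:S\to S^{(q)}$ be the Frobenius homomorphism, and let $S_{[r]}$ be its kernel. Then $\hy(S)=\bigcup_r\hy(S_{[r]})$. If $S$ is smooth, $\Fr^r$ is an isogeny. For an isogeny $u:S\to T$ of smooth groups and $r\gg0$ there is an isogeny $v:T\to S^{(q)}$ with $v\circ u=\Fr^r$ and $u^{(q)}\circ v=\Fr^r$.

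\item[(F3)] A family of formal maps into $S$ \emph{generates} a smooth subgroup. Its hyper-algebra is the subalgebra generated by the images of the dual maps. Equivalently, a function vanishes on it if and only if it vanishes on all finite products of the maps. For smooth $S$, the commutator map generates the derived group $[S,S]$.

\item[(F4)] Over an algebraically closed field, the reduced subscheme $S_{\sm}$ of $S$ is a smooth subgroup. It is normalized by every smooth group which normalizes $S$.
\end{itemize}

A smooth commutative formal group is \emph{$p$-divisible}, or of finite height, if the multiplication $[p]$ by $p$ is an isogeny.

\begin{definition}
For a smooth formal group $S$ put
\[
S^{\ab}=S/[S,S],\qquad S^{\dv}=p^nS^{\ab}\quad(n\gg0).
\]
\end{definition}

The chain $p^nS^{\ab}$ is eventually constant by (F1), so $S^{\dv}$ is $p$-divisible. It is functorial in $S$, and commutes with products and field extensions.

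\subsection{Cartier modules}\label{subsec:Cartier}
We refer to \cite{Ha,Z}. Let $S$ be a commutative formal group law over an $\mathbb{F}_p$-algebra $R$. The $p$-typical curves form a group $M(S)$, which is a functorial direct summand of the group of all curves. It has operators $F$, $V$ and $[c]$, $c\in R$, with
\begin{gather*}
(V\gamma)(t)=\gamma(t^p),\qquad([c]\gamma)(t)=\gamma(ct),\\
FV=VF=p,\qquad F[c]=[c^p]F,\qquad[c]V=V[c^p].
\end{gather*}
A \emph{$V$-basis} is a family $(\gamma_i)$ in $M(S)$ whose tangent vectors form a basis of $\Lie(S)$. Each element of $M(S)$ is then uniquely of the form $\sum_{n,i}V^n[c_{n,i}]\gamma_i$.

Cartier's theorem says that $M$ is an equivalence onto the category of $V$-adically complete Cartier modules $M$ with $V$ injective and $M/VM$ finite free over $R$. The \emph{structure equations}, which express the $F\gamma_i$ in the form above, may be prescribed freely. They determine $S$ and are compatible with base change.

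Let $\hat W_n$ be the formal group of Witt vectors of length $n$. Over a field, a $p$-typical curve killed by $p^n$ defines a homomorphism $\hat W_n\to S$ whose image is the subgroup generated by the curve. That subgroup therefore has dimension at most $n$.

For coprime $a\ge1$ and $b\ge0$, let $X_{a,b}$ be the formal group over $\mathbb{F}_p$ with $V$-basis $e,Fe,\dots,F^{a-1}e$ and the relation $F^ae=V^be$. It satisfies
\begin{equation}\label{eq:Xab}
[p^a]=\Fr^{a+b},
\end{equation}
and its \emph{slope} is $a/(a+b)$. We have $X_{1,0}=\Gm$. By the Dieudonn\'e--Manin theorem \cite{Ma}, a smooth commutative formal group over an algebraically closed field is isogenous to a product of groups $\hat W_n$ and $X_{a,b}$.

A $p$-divisible formal group is \emph{isoclinic} if at most one slope occurs over the algebraic closure. It is a \emph{torus} if all slopes are $1$, and \emph{local-local} if all slopes are $<1$. There is no non-zero homomorphism between groups with no common slope. Over an algebraically closed field, a $p$-divisible formal group $X$ is canonically the product of a local-local group $X^{\lc}$ and a torus, and the torus is a power of $\Gm$.

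\subsection{Lie germs}
For a tuple $u$ of power series without constant terms, put
\[
\|u\|=\sup|c_\alpha|^{1/|\alpha|},
\]
where $c_\alpha$ runs over the coefficients of $x^\alpha$ in the entries of $u$. Then $u$ is \emph{convergent} if $\|u\|<\infty$, and \emph{integral} if $\|u\|\le1$. The ultrametric inequality gives
\begin{equation}\label{eq:norm}
\|\Fr^r\circ u\|=\|u\|,\qquad\|g\circ u\|\le\max(1,\|g\|)^{1/m}\,\|u\|
\end{equation}
whenever $u$ has no terms of degree $<m$.

An \emph{analytic structure} on a smooth formal group is a system of coordinates in which the group law converges, taken up to convergent coordinate change. A \emph{Lie germ} is a smooth formal group with an analytic structure. After a dilation of the coordinates its law is integral.

Every Lie group has arbitrarily small open subgroups, and every Lie germ comes from a Lie group \cite[Part II, Chapter IV]{Se}. Convergent homomorphisms of germs are the same as local morphisms of Lie groups. Homomorphisms and subgroups of Lie germs are understood to be formal unless we say otherwise.

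A subgroup of a Lie germ is \emph{convergent} if it is the image of a convergent immersion. It is then a Lie germ. A subgroup \emph{has convergent equations} if its ideal is generated by convergent series. By the Implicit Function Theorem, the convergent subgroups are exactly the smooth subgroups which have convergent equations.

\section{Convergent subgroups}\label{sec:subgroups}

In this section $G$ is a Lie germ over $\Bbbk$.

\subsection{The largest convergent subgroup}

\begin{prop}\label{prop:core}
Every subgroup $S$ of $G$ includes a convergent subgroup $S^c$ such that every convergent map into $G$ which factors through $S$ factors through $S^c$.
\end{prop}

\begin{proof}
Let $\mathfrak{s}\subset\Lie(G)=\Bbbk^n$ be the span of the tangent vectors of the convergent curves in $S$. Choose such curves $\gamma_1,\dots,\gamma_d$ whose tangent vectors form a basis of $\mathfrak{s}$. Let $Y\subset S$ be the image of the convergent immersion $\gamma_1(t_1)\cdots\gamma_d(t_d)$. Choose a linear complement $Z$ of $\mathfrak{s}$, and regard it as a submanifold of $G$ by means of the coordinates. The product $Y\times Z\to G$ is a convergent isomorphism.

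Let $\gamma$ be a convergent curve in $S$. Its $Z$-component $z$ is a convergent curve in $S\cap Z$. Suppose $z\ne0$, and write $z(t)=v(t^{p^r})$ with $v'\ne0$. Then $v$ is also a convergent curve in $S\cap Z$. Consider the convergent series
\[
v(s)^{-1}\,v(s+t)=\sum_{j\ge1}\tau_j(s)\,t^j .
\]
It factors through $S$. If $g$ belongs to the ideal of $S$, the coefficient of $t^m$ in $g(\sum_j\tau_j(s)t^j)$ is a \emph{polynomial} in the entries of $\tau_1(s),\dots,\tau_m(s)$, and it vanishes. We may therefore substitute any small $c\in\Bbbk$ for $s$, even if $g$ diverges.

Thus $\sum_j\tau_j(c)t^j$ is a convergent curve in $S$, and so $\tau_1(c)\in\mathfrak{s}$ for all small $c$. Hence all coefficients of $\tau_1(s)$ lie in $\mathfrak{s}$. But $\tau_1(s)=J(s)v'(s)$ for a Jacobian matrix $J(s)$ with $J(0)=1$, so the first non-zero coefficient of $\tau_1(s)$ lies in $Z$. This contradiction shows that $\gamma$ lies in $Y$.

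The $Z$-component of any convergent map into $S$ now vanishes on every line through the origin. Since $\Bbbk$ is infinite, it vanishes. Applying this to $(y,y')\mapsto y^{-1}y'$, we see that $Y$ is a subgroup. Put $S^c=Y$.
\end{proof}

\begin{corollary}\label{cor:generated}
A subgroup generated by convergent maps is convergent. In particular, $[G,G]$ and the image of a convergent homomorphism are convergent.
\end{corollary}

Artin's approximation theorem holds over every complete field \cite{An}. It says that a formal solution without constant terms of a system of convergent equations agrees, to any given order, with a convergent solution.

\begin{lemma}\label{lem:Artin}
If $K\subset G$ has convergent equations, then $K^c$ receives every formal map into $K$. In particular it includes every smooth subgroup of $K$.
\end{lemma}

\begin{proof}
A curve in $K$ is a $t$-adic limit of convergent curves in $K$, so it lies in $K^c$. A general formal map is treated by restriction to lines, as above.
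\end{proof}

\subsection{Cancellation and quotients}

\begin{lemma}\label{lem:cancel}
Let $u:G\to H$ be a convergent homomorphism of Lie germs.
\begin{itemize}
\item[(1)] Suppose that $u$ is surjective. A homomorphism $g$ from $H$ to a Lie germ converges if $g\circ u$ does.
\item[(2)] Suppose that $u$ has finite kernel. A formal map $s$ into $G$ converges if $u\circ s$ does.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The graph of $g$ is the image of $(u,g\circ u)$, so it is convergent. Apply the Inverse Function Theorem to its projection onto $H$.

(2) By Corollary \ref{cor:generated} we may suppose that $u$ is an isogeny. Take $v$ with $v\circ u=\Fr^r$. It converges by Part 1. Hence $\Fr^r\circ s$ converges, and so does $s$ by \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $N$ be a normal subgroup of $G$ which is convergent or finite. Then $G/N$ has a unique analytic structure for which $G\to G/N$ converges.
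\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:cancel}~(1). If $N$ is convergent, take a convergent submanifold $Z$ transversal to it. Then $Z\times N\to G$ is a convergent isomorphism, and $Z\simeq G/N$ gives the structure.

Let $N$ be finite, say $N\subset G_{[r]}$, and put $q=p^r$. The ring $R=\Bbbk\{x\}$ of convergent functions on $G$ is finite free over $B=\Bbbk\{x^q\}$, and $R\otimes_B\hat B=\Bbbk[[x]]$. The map
\[
\delta:R\to R\otimes\mathcal{O}(N),\qquad(\delta g)(x,n)=g(xn)-g(x),
\]
is $B$-linear. Since $\hat B$ is flat over $B$, the ring of functions on $G/N$ is $(\operatorname{Ker}\delta)\otimes_B\hat B$. So $\operatorname{Ker}\delta$ is dense in it, and we can choose coordinates $y$ on $G/N$ which belong to $R$.

By the Weierstrass finiteness theorem \cite{GR}, $R$ is finite over $\Bbbk\{y\}$. It is free, since both rings are regular of the same dimension. A basis containing $1$ is also a basis of $\Bbbk[[x]]$ over $\Bbbk[[y]]$, whence $R\cap\Bbbk[[y]]=\Bbbk\{y\}$. The same equality for $G\times G$ shows that the law of $G/N$ converges in the coordinates $y$.
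\end{proof}

Consequently $G^{\ab}$ and $G^{\dv}$ are Lie germs, functorially for convergent homomorphisms.

\subsection{The convergent hull}
The next argument is Chevalley's argument for algebraic hulls, which Dieudonn\'e \cite{D1} adapted to linear formal groups.

\begin{prop}\label{prop:hull}
Let $S$ be a smooth subgroup of $G$. Among the subgroups which include $S$ and have convergent equations there is a smallest one, $E$. It is convergent, and $[E,E]=[S,S]$.
\end{prop}

\begin{proof}
Take a convergent subgroup $E\supset S$ of least dimension. If $K\supset S$ has convergent equations, then $(K\cap E)^c\supset S$ by Lemma \ref{lem:Artin}. Hence $K\supset E$.

Under conjugation, $\hy(E)$ is a union of finite-dimensional $E$-modules with convergent matrix coefficients. So the stabilizer of a subspace has convergent equations, as does the kernel of the action on a subquotient. If such a subgroup includes $S$, it equals $E$.

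Put $D=[S,S]$. This remark shows first that $S$ and $D$ are normal in $E$. Next, $S$ acts trivially on $\hy(S/D)$, hence so does $E$. Thus $S/D$ is central in $E/D$. This means that $S$ acts trivially on $\hy(E/D)$, hence so does $E$. Therefore $E/D$ is commutative.
\end{proof}

\section{The local-local part of a formal group}\label{sec:formal}

In this section the base field is algebraically closed, and its absolute value plays no role. For an algebraic group $A$ we write $\hat A$ for its formal group.

\subsection{Formal groups of linear type}

\begin{definition}
A smooth formal group $L$ is \emph{of linear type} if it has a chain of smooth subgroups $1=L_0\lhd L_1\lhd\dots\lhd L_m=L$ in which each factor admits an isogeny onto $\Ga$, onto $\Gm$, or onto $\hat A$ with $A$ connected semisimple.
\end{definition}

This class is stable under group extensions and field extensions. If $L'\to L$ is an isogeny of smooth groups and $L$ is of linear type, then so is $L'$: take the reduced inverse images of the $L_i$.

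For a root $\alpha$ of a semisimple group with maximal torus $T$, let $x_{\pm\alpha}$ be the usual parametrizations of the root subgroups $U_{\pm\alpha}$. A computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq:SL2}
x_\alpha(a)\,x_{-\alpha}(b)=x_{-\alpha}\Big(\frac b{1+ab}\Big)\,\alpha^\vee(1+ab)\,x_\alpha\Big(\frac a{1+ab}\Big).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $S$ be a smooth subgroup of $\GL_n$, with Zariski closure $A$. Then $S$ is of linear type. If $A$ is semisimple, then $S=\hat A$.
\end{lemma}

\begin{proof}
The coordinate ring of $A$ embeds into that of $S$, so $A$ is smooth and connected. The matrix coefficients of conjugation on $\hy(\hat A)$ are regular functions on $A$. Hence the proof of Proposition \ref{prop:hull} applies with $\hat A$ in place of $E$, and gives $S\supset[\hat A,\hat A]$.

Let $A$ be semisimple. Commutators with $\hat T$ generate each $\hat U_\alpha$. By \eqref{eq:SL2} the derived group then includes the groups $\alpha^\vee(\Gm)$, which generate $\hat T$. So $\hat A$ is perfect, and $S=\hat A$.

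In general, take a chain $1=A_0\lhd\dots\lhd A_m=A$ of smooth connected subgroups whose last factor is semisimple and whose other factors are $\mathbb{G}_a$ or $\mathbb{G}_m$. Put $S_i=(S\cap\hat A_i)_{\sm}$. Then $S_i/S_{i-1}$ maps with finite kernel into the formal group of $A_i/A_{i-1}$. For $i<m$ the image is trivial or everything. For $i=m$ it is everything, by the semisimple case.
\end{proof}

\subsection{Central extensions}
Step 3 of the next proof is a formal version of Steinberg's treatment of central extensions \cite{St}.

\begin{lemma}\label{lem:central}
Let $L$ be of linear type, and let $P$ be local-local.
\begin{itemize}
\item[(1)] If $Y$ is a smooth formal group, every map $Y\times L\to P$ which is a homomorphism in the second variable is trivial. In particular $\operatorname{Hom}(L,P)=0$.
\item[(2)] Every central extension $1\to P\to\Gamma\to L\to1$ admits a homomorphism $\Gamma\to P$ which restricts to $[p^n]$ on $P$, for some $n$.
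\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly that a homomorphism into $P$, multiplied by a power of $p$, kills any given finite subgroup.

(1) After extending scalars to an algebraic closure of the fraction field of $\mathcal{O}(Y)$, the map becomes a homomorphism $L\to P$. By induction along the chain we reduce to $L=\Ga$, $\Gm$ or $\hat A$. The first is killed by $p$, the second has slope $1$, and the third is perfect.

(2) The assertion says that $\Gamma/P[p^n]$ is a split extension. We are free to replace $\Gamma$ by such a quotient.
\medskip

{\bf Step 1. Reduction to the factors.}
Suppose that $N\lhd L$ and $L/N$ are of linear type and satisfy (2). We may assume that $N$ lifts to $\Gamma$. The lift is normal, since the $P$-component of $(\gamma,x)\mapsto\gamma x\gamma^{-1}$ is trivial by Part 1. Now apply (2) to $\Gamma/N$.

If $L'\to L$ is an isogeny and $L'$ satisfies (2), then so does $L$, by pulling back $\Gamma$ and using the opening remark. By (F2) and the perfectness of the field, it remains to treat $\Ga$, $\Gm$, and $\hat A$ with $A$ semisimple.
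\medskip

{\bf Step 2. The groups $\Ga$ and $\Gm$.}
The commutator $L\times L\to P$ is bimultiplicative, hence trivial by Part 1. So $\Gamma$ is commutative, and the Dieudonn\'e--Manin theorem applies.
\medskip

{\bf Step 3. The semisimple case.}
Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups of $A$. By Steps 1 and 2 we may assume that $\hat B$ and $\hat B^-$ lift to $\Gamma$. By Part 1 the lifts agree on $\hat T$. We regard these groups as subgroups of $\Gamma$. The product $\hat U^-\times\hat B\times P\to\Gamma$ is an isomorphism of formal schemes. Let $\rho:\Gamma\to P$ be the projection. It is left $\hat B^-$-invariant and right $\hat B$-invariant.

Let $\alpha$ be a simple root, and put $\zeta(a,b)=\rho(x_\alpha(a)x_{-\alpha}(b))$. Invariance under conjugation by $\hat T$ shows that $\zeta$ is a series in $ab$, say $\zeta(a,b)=\psi(1+ab)$. Apply \eqref{eq:SL2} to the last two factors of $x_\alpha(a)x_\alpha(a')x_{-\alpha}(b)$. This gives
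\[
\psi(1+ab+a'b)=\psi\Big(1+\frac{ab}{1+a'b}\Big)+\psi(1+a'b).
\]
The series $ab/(1+a'b)$ and $a'b$ satisfy no formal relation. So $\psi$ is a homomorphism $\Gm\to P$, and $\zeta=0$.

Write $U^-=U'U_{-\alpha}$, where $U'$ is the product of the other negative root subgroups. It is normalized by $U_\alpha$. By Part 1, $\hat U_\alpha$ normalizes $\hat U'$ in $\Gamma$ as well. Together with $\zeta=0$, this shows that $\rho$ is left $\hat U_\alpha$-invariant.

Hence $\rho$ vanishes on the subgroup $\Gamma'$ generated by $\hat B^-$ and the $\hat U_\alpha$ with $\alpha$ simple, so that $\Gamma'\cap P=1$. The image of $\Gamma'$ in $\hat A$ is Zariski dense in $A$, hence equal to $\hat A$ by Lemma \ref{lem:linear}. Thus $\Gamma=\Gamma'\times P$.
\end{proof}

\subsection{The splitting}
For a smooth formal group $S$ with center $Z$, let $P_S$ be the local-local part of $(Z_{\sm})^{\dv}$.

\begin{prop}\label{prop:split}
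We have the following.
\begin{itemize}
\item[(1)] Every homomorphism from a local-local group to $\GL_n$ is trivial. Every homomorphism from a local-local group to $S$ has its image in $P_S$.
\item[(2)] The projection $S\to S^{\ab}$ induces an isogeny $P_S\to(S^{\dv})^{\lc}$.
\item[(3)] If $E$ is a smooth subgroup of $S$, then $(E^{\dv})^{\lc}\to S^{\dv}$ has finite kernel.
\end{itemize}
\end{prop}

\begin{proof}
(1) The image in $\GL_n$ is both local-local and of linear type. So it is trivial by Lemma \ref{lem:central}~(1). Applied to conjugation on $\hy(S)$, this shows that the image in $S$ is central.

(2) The center $Z$ is the kernel of conjugation on $\hy(S)$. By Noetherianity it is the kernel on some finite-dimensional submodule. So $S/Z$ is of linear type by Lemma \ref{lem:linear}, and hence so is $S/Z_{\sm}$. The group $Z_{\sm}/P_S$ is of linear type by the Dieudonn\'e--Manin theorem. Therefore $S/P_S$ is of linear type.

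By Lemma \ref{lem:central}~(2), $P_S\to S^{\ab}$ has finite kernel. Its image lies in $(S^{\dv})^{\lc}$. The cokernel is a quotient of $S/P_S$, by way of $[p^n]:S^{\ab}\to S^{\dv}$. It is trivial by Lemma \ref{lem:central}~(1).

(3) We have $P_E\subset P_S$ by Part 1. Apply Part 2 to $E$ and to $S$.
\end{proof}

\section{Good reduction of Lie germs of finite height}\label{sec:reduction}

\subsection{The theorem}
We call a commutative formal group law $\cX$ over $\fo$ \emph{$p$-divisible} if $\Fr^m=v\circ[p]$ for some $m$ and some homomorphism $v$ over $\fo$. These laws are the $p$-divisible groups over $\fo$ with connected generic fibre, but the proofs use only the definition. The generic fibre $\cX_{\bK}$ is a Lie germ.

\begin{theorem}\label{thm:reduction}
The functor $\cX\mapsto\cX_{\bK}$ is an equivalence from the category of $p$-divisible formal group laws over $\fo$ to the category of $p$-divisible Lie germs over $\bK$ and convergent homomorphisms.
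\end{theorem}

\subsection{Overconvergent Witt vectors}
Let $\varphi$ be the Frobenius of $W(\bK)$. For $x=\sum_jp^j[x_j]\in W(\bK)$ and $0<\rho<1$, put $|x|_\rho=\sup_j|x_j|\rho^j$. This function is ultrametric and submultiplicative, and is at most $1$ on $W(\fo)$. It satisfies
\[
|px|_\rho=\rho|x|_\rho,\qquad|\varphi^{-1}x|_{\rho^{1/p}}=|x|_\rho^{1/p}.
\]
The elements for which some $|x|_\rho$ is finite form a subring $W^\dagger$.

Let $Y$ be the adic space $\operatorname{Spa}W(\fo)$ with its non-analytic point removed, and let $y_0$ be the point of $Y$ where $p=0$. The local ring at $y_0$ is $W^\dagger$. The germs of functions on punctured neighborhoods of $y_0$ form the extended Robba ring $\tilde{\mathcal{R}}$; see \cite[Lectures 12--13]{SW2}. We need two theorems of Kedlaya.

\begin{itemize}
\item[(K1)] A finite free $\tilde{\mathcal{R}}$-module with a bijective $\varphi$-semilinear operator has a basis in which the matrix of the operator has entries in $\mathbb{Q}_p$. See \cite[Theorem 4.5.7]{K1} or \cite[Proposition 4.2.16]{KL}.
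\item[(K2)] Global sections give an equivalence from vector bundles on $Y$ to finite free $W(\fo)$-modules. See \cite[Theorem 3.9]{K2} or \cite[Theorem 14.2.1]{SW2}.
\end{itemize}

We combine them as in the proof of Fargues' classification of Breuil--Kisin--Fargues modules \cite[Lectures 12--14]{SW2}.

\begin{lemma}\label{lem:lattice}
Let $M^\dagger$ be a finite free $W^\dagger$-module with a $\varphi$-semilinear operator $F$ and a $\varphi^{-1}$-semilinear operator $V$ such that $FV=VF=p$. Then $M^\dagger$ has a basis whose $W(\fo)$-span $N$ is stable under $F$ and $V$.
\end{lemma}

\begin{proof}
Spread $M^\dagger$ to a trivial bundle near $y_0$. By (K1) we have $M^\dagger\otimes\tilde{\mathcal{R}}\simeq D\otimes_{\mathbb{Q}_p}\tilde{\mathcal{R}}$, compatibly with $F$, where $D$ is a $\mathbb{Q}_p$-vector space with an automorphism. Use this isomorphism to glue our bundle to $D\otimes\mathcal{O}$ on $Y\setminus\{y_0\}$.

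The operators $F$ and $V=pF^{-1}$ act on the resulting bundle both away from $y_0$ and at $y_0$. They therefore act on its module $N$ of global sections. By (K2), $N$ is finite free and $N\otimes W^\dagger=M^\dagger$.
\end{proof}

\subsection{Proof of the theorem}
The functor is clearly faithful. Let $f:\cY_{\bK}\to\cX_{\bK}$ be a convergent homomorphism. Since $[p]$ and $v$ are integral, \eqref{eq:norm} gives $\|[p]\circ u\|=\|u\|$ for every formal map $u$ into $\cX_{\bK}$. The series $[p^n]$ of $\cY$ has no terms of degree $<p^n$. Hence
\[
\|f\|=\|[p^n]\circ f\|=\|f\circ[p^n]\|\le\max(1,\|f\|)^{1/p^n}
\]
for all $n$. As $\|f\|$ is finite, $f$ is integral. So the functor is full.

Now let $G$ be a $p$-divisible Lie germ over $\bK$, of dimension $d$ and height $h$. Choose coordinates in which its law $\cG$ is integral. The law $\cG$ need not be $p$-divisible over $\fo$. Put
\[
M=M(G),\qquad M_0=M(\cG)=\{\gamma\in M\mid\|\gamma\|\le1\}.
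\]
Then $M$ is $W(\bK)$-free of rank $h$, and $V^mM\subset pM$ for some $m$.
\medskip

{\bf Step 1. Integral curves have overconvergent coordinates.}
By (F2) and Lemma \ref{lem:cancel}~(1), a power of $\Fr$ equals $v\circ[p]$ with $v$ convergent. So \eqref{eq:norm} gives $c\in\bK$ with $|c|>1$ such that
\[
\|\gamma\|\le|c|\,\|p\gamma\|,\qquad\gamma\in M.
\]
Let $(\gamma_i)$ be a $V$-basis of $M_0$. The image of $M_0$ in the $\bK$-vector space $M/pM$ is the $\fo$-span of the $V^n\gamma_i$ with $n<m$. These elements span $M/pM$ over $\bK$, so the image is free of rank $h$. Lift a basis of it to $e_1,\dots,e_h\in M_0$.

Every $\gamma\in M_0$ can be written as $\sum_i[x_i]e_i+p\gamma'$ with $x_i\in\fo$. Here $p\gamma'\in M_0$, so $\gamma'\in[c]M_0$. By iteration,
\begin{equation}\label{eq:expansion}
\gamma=\sum_i\Big(\sum_{n\ge0}p^n[c^nx_{n,i}]\Big)e_i,\qquad x_{n,i}\in\fo.
\end{equation}
Thus $M^\dagger=\bigoplus_iW^\dagger e_i$ includes $M_0$, and so it is stable under $F$ and $V$.

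Let $N\subset M^\dagger$ be given by Lemma \ref{lem:lattice}. From now on we take coordinates on $M$ with respect to a basis of $N$. The change of basis has entries in $W^\dagger$. So by \eqref{eq:expansion} there are $0<\rho<1$ and $C>0$ such that
\begin{equation}\label{eq:bound}
|x|_\rho\le C\quad\text{for the coordinate vector $x$ of every element of $M_0$.}
\end{equation}

{\bf Step 2. The inclusion $M_0\subset N$.}
Let $\gamma\in M_0$ have coordinate vector $x$, and let $y_n$ be that of $F^n\gamma\in M_0$. Since $p^n=V^nF^n$, we have $p^nx=B_n\varphi^{-n}(y_n)$ for a matrix $B_n$ over $W(\fo)$. Put $\sigma=\rho^{1/p^n}$. By \eqref{eq:bound},
\[
\sigma^n|x|_\sigma\le|y_n|_\rho^{1/p^n}\le C^{1/p^n}.
\]
Hence the $j$-th Teichm\"uller coefficient of each entry of $x$ has absolute value at most $(C\rho^{-n-j})^{1/p^n}$. This tends to $1$ as $n\to\infty$. So $\gamma\in N$.
\medskip

{\bf Step 3. Construction of the model.}
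We check that $N$ is the Cartier module of a $p$-divisible law; compare Berthelot \cite{Be}. The operator $V$ is injective on $N$, and
\[
V^mN\subset N\cap pM=pN\subset VN.
\]
So $N$ is $V$-adically complete.

The determinant of the matrix of $V$ divides $p^h$, and $p$ is a prime element of the domain $W(\fo)$. As $\dim M/VM=d$, the determinant is $p^d$ times a unit. Let $\kappa$ be the residue field of $\fo$. Reducing along $W(\fo)\to W(\kappa)$, we see that $(N/VN)\otimes_{\fo}\kappa$ has dimension $d$. Thus the finitely generated $\fo$-module $N/VN$ has $d$ generators and rank $d$, and is free.

By Cartier's theorem $N=M(\cX)$ for a law $\cX$ over $\fo$. On curves, $\Fr^m$ sends $\gamma$ to $(V^m\gamma)^{(p^m)}$. Since $V^mN\subset pN$ and $N$ has no $p$-torsion, this map is $p$ times a map of Cartier modules. So $\cX$ is $p$-divisible.

The inclusion $M_0\subset N$ comes from a homomorphism $\cG\to\cX$ over $\fo$. Its tangent map $M_0/VM_0\to N/VN$ becomes the identity of $M/VM$ over $\bK$. By the Inverse Function Theorem, $G\to\cX_{\bK}$ is an isomorphism of Lie germs. \qed

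\subsection{The isoclinic case}

\begin{lemma}\label{lem:isoclinic}
A homomorphism $f:G\to H$ of Lie germs over $\Bbbk$ converges if $H$ is a torus, or if $G$ and $H$ are both $p$-divisible and isoclinic.
\end{lemma}

\begin{proof}
We may work over $\bK$. Put $q=p^{a+b}$. Suppose first that $H=X_{a,b}^n$, with its coordinates over $\mathbb{F}_p$, that $G$ is commutative with an integral law, and that $[p^a]_G$ has no terms of degree $<q$. By \eqref{eq:Xab},
\[
f(x)^q=f([p^a](x)),
\]
entry by entry. Let $\mu_j$ be the largest absolute value of a coefficient of $f$ of degree $\le j$. Comparing coefficients of degree $\le qj$ gives $\mu_j^q\le\mu_j$. So $f$ is integral.

Take $(a,b)=(1,0)$ and pass to $G^{\ab}$. We find that every homomorphism from a Lie germ to $\Gm^n$ converges. This applies also to a formal isomorphism from a torus onto $\Gm^n$, and the first assertion follows.

For the second assertion we may assume that the slopes agree. Choose isogenies $u:G\to X_{a,b}^n$ and $u':H\to X_{a,b}^{n'}$. They converge, by the first paragraph applied to the germs $G/\operatorname{Ker}u$ and $H/\operatorname{Ker}u'$. For large $s$ we have $p^su'f=gu$ with $g:X_{a,b}^n\to X_{a,b}^{n'}$, and $g$ converges by the first paragraph. Lemma \ref{lem:cancel}~(2) completes the proof.
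\end{proof}

\section{Lie's second theorem}\label{sec:main}

\subsection{The theorem}
Let $G$ and $H$ be super Lie groups over $\Bbbk$. A \emph{local morphism} from $G$ to $H$ is a morphism defined on an open subgroup of $G$, up to shrinking that subgroup.

Write $\hat G$ for the Lie germ of $G_{\red}$. Its hyper-algebra is the largest purely even subcoalgebra of $\hy(G)$ \cite[Proposition 5.8]{HMT}. So a map $f:\hy(G)\to\hy(H)$ of hyper-super-algebras induces a formal homomorphism $f_0:\hat G\to\hat H$.

\begin{definition}
Put $X(G)=\hat G^{\dv}$. Let $\cX(G)$ be the $p$-divisible law over $\fo$ which corresponds to the Lie germ $X(G)_{\bK}$ under Theorem \ref{thm:reduction}. We say that $f$ is \emph{admissible} if $f_0^{\dv}:X(G)\to X(H)$ extends to a homomorphism $\cX(G)\to\cX(H)$.
\end{definition}

By Theorem \ref{thm:reduction}, $f$ is admissible if and only if $f_0^{\dv}$ converges.

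\begin{theorem}\label{thm:main}
For a map $f:\hy(G)\to\hy(H)$ of hyper-super-algebras the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is admissible;
\item[(b)] for every finite-dimensional subspace $U$ of $\hy(G)$ there is a local morphism $\phi$ from $G$ to $H$ with $\hy(\phi)|_U=f|_U$.
\end{itemize}
If $\hat G^{\ab}$ is $p$-divisible, they are also equivalent to
\begin{itemize}
\item[(c)] $f=\hy(\phi)$ for a unique local morphism $\phi$.
\end{itemize}
\end{theorem}

\subsection{Approximation of formal subgroups}
Let $S$ be a smooth subgroup of a Lie germ $E$. We call $S$ \emph{approximable} if for every $r\ge1$ there is a convergent subgroup $S'$ of $E$ with
\[
\dim S'=\dim S,\qquad S'\supset S_{[r]}.
\]
These conditions imply $\Lie(S')=\Lie(S)$.

\begin{lemma}\label{lem:pullback}
Let $N\subset S$ be normal in $E$, and convergent or finite. If $S/N$ is approximable in $E/N$, then $S$ is approximable in $E$.
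\end{lemma}

\begin{proof}
Let $S'$ be the inverse image of a convergent subgroup which approximates $S/N$ at level $r$. It has convergent equations, has dimension $\dim S$, and includes $S_{[r]}$. Both $\Lie(S')$ and $\Lie(S)$ are the inverse image of $\Lie(S/N)$ in $\Lie(E)$. So $S'$ is smooth by (F1), and hence convergent.
\end{proof}

The next lemma is the decomposition of a unipotent formal group into Witt groups, with control of the field of definition.

\begin{lemma}\label{lem:Witt}
Let $S$ be a smooth commutative formal group over a field $k$ of characteristic $p$, killed by a power of $p$. Over $k^{1/q}$, for some power $q$ of $p$, it is generated by finitely many $p$-typical curves $\gamma_i$ such that $p^{n_i}\gamma_i=0$ and $\sum_in_i=\dim S$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim S$, replacing $k$ by some $k^{1/q}$ finitely many times. Let $S\ne0$, and let $\ell$ be least with $p^\ell S=0$. Choose a $p$-typical curve $\gamma$ with $p^{\ell-1}\gamma\ne0$. Let $\psi:\hat W_\ell\to B$ be the associated surjection onto the subgroup $B$ which it generates. The chain $B\supset pB\supset\dots\supset p^\ell B=0$ is strictly decreasing. So $\dim B=\ell$, and $\psi$ is an isogeny.

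By induction $S/B$ is generated by curves $\bar\gamma_i$ as in the statement, and necessarily $n_i\le\ell$. A curve $V^s\bar\gamma_i$ generates the same subgroup as $\bar\gamma_i$. It therefore suffices to lift some $V^s\bar\gamma_i$ to a $p$-typical curve killed by $p^n$, where $n=n_i$.

Take any $p$-typical lift $\gamma_i$, using (F1). Then $\beta=p^n\gamma_i$ is a curve in $B$ killed by $p^{\ell-n}$. By (F2) there is a homomorphism $v$ with $\psi^{(p^r)}\circ v=\Fr^r$. Take $p^r$-th roots of the coefficients of $v(\beta)$. This gives a $p$-typical curve $w$ in $\hat W_\ell$, killed by $p^{\ell-n}$, with $\psi(w)=V^r\beta$.

In Witt coordinates we have $p(w_0,w_1,\dots)=(0,w_0^p,w_1^p,\dots)$. So the first $n$ coordinates of $w$ vanish. Taking $p^n$-th roots of the other coordinates of $w(t^{p^n})$, we find a curve $w'$ with $V^nw=p^nw'$. Replace $w'$ by its $p$-typical component. Then $V^{r+n}\gamma_i-\psi(w')$ is the required lift.
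\end{proof}

\begin{prop}\label{prop:commutative}
Let $E$ be a commutative Lie germ. A smooth subgroup $S$ of $E$ is approximable if $S^{\dv}$ is convergent.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pullback} we may divide by $S^{\dv}$, and so assume that $S$ is killed by a power of $p$. Take $q=p^m$ as in Lemma \ref{lem:Witt}. The isomorphism $\Bbbk^{1/q}\simeq\Bbbk$ shows that $S^{(q)}\simeq S/S_{[m]}$ is generated \emph{over $\Bbbk$} by curves as in that lemma. Dividing by $S_{[m]}$, we may assume that $S$ itself is generated by such curves $\gamma_i$.

By Lemma \ref{lem:Artin}, $\gamma_i$ lies in the convergent subgroup $(E[p^{n_i}])^c$. This subgroup has an integral law, and so it has a convergent $V$-basis. Truncate the expansion of $\gamma_i$ in that basis. For any given $j$ we obtain a convergent $p$-typical curve $\gamma_i'$ with
\[
p^{n_i}\gamma_i'=0,\qquad\gamma_i'\equiv\gamma_i\pmod{t^j}.
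\]
The subgroup $S'$ generated by the $\gamma_i'$ is convergent by Corollary \ref{cor:generated}. Its dimension is at most $\sum n_i=\dim S$ by Section \ref{subsec:Cartier}.

By (F3), the finite-dimensional space $\hy(S_{[r]})$ lies in the subalgebra generated by the images of $(\Bbbk[t]/(t^j))^*$ under the $\gamma_i$, once $j$ is large. These images are the same for the $\gamma_i'$. So $S'\supset S_{[r]}$, which also forces $\dim S'\ge\dim S$.
\end{proof}

\subsection{Approximation of formal homomorphisms}

\begin{prop}\label{prop:even}
Let $g:A\to B$ be a homomorphism of Lie germs over $\Bbbk$ such that $g^{\dv}$ converges. Let $K\subset A\times B$ be a subgroup which has convergent equations and includes the graph of $g$. Then for every $r\ge1$ there is a convergent homomorphism $A\to B$ which agrees with $g$ on $A_{[r]}$ and whose graph lies in $K$. If $A^{\ab}$ is $p$-divisible, then $g$ itself converges.
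\end{prop}

\begin{proof}
Let $S\simeq A$ be the graph of $g$, and let $E\subset K$ be its hull from Proposition \ref{prop:hull}. Put $D=[E,E]=[S,S]$. Then $S^{\ab}=S/D$ is a subgroup of the Lie germ $E^{\ab}=E/D$. We claim that $S^{\dv}$ is convergent in it.

Consider the homomorphisms
\[
A^{\dv}\overset{s}{\longrightarrow}E^{\dv}\overset{j}{\longrightarrow}A^{\dv}\times B^{\dv}
\]
induced by $A\simeq S\subset E\subset A\times B$. The image of $s$ is $S^{\dv}$, so it suffices to show that $s$ converges. This can be checked over $\bK$.

Both $j$ and $j\circ s=(\mathrm{id},g^{\dv})$ converge. Let $\chi:E^{\dv}\to\Gm^n$ be the projection onto the torus factor. Both $\chi$ and $\chi\circ s$ converge by Lemma \ref{lem:isoclinic}. The kernel of $\chi$ is $(E^{\dv})^{\lc}$, so $(j,\chi)$ has finite kernel by Proposition \ref{prop:split}~(3). Now $s$ converges by Lemma \ref{lem:cancel}~(2), which proves the claim.

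By Proposition \ref{prop:commutative} and Lemma \ref{lem:pullback}, $S$ is approximable in $E$. Let $S'\subset E$ approximate it at level $r$. Since $\Lie(S')=\Lie(S)$, the projection $S'\to A$ is an isomorphism of Lie germs. So $S'$ is the graph of a homomorphism as required.

If $A^{\ab}$ is $p$-divisible, then $S/D=S^{\dv}$ is convergent. Hence so are $S$ and $g$.
\end{proof}

\subsection{Proof of the theorem}
(b) $\Rightarrow$ (a). The homomorphism $f_0$ agrees to any order with convergent homomorphisms $\phi_0$. Since $\hat G\to\hat G^{\ab}$ has a section, $f_0^{\dv}$ agrees to any order with the $\phi_0^{\dv}$. By Theorem \ref{thm:reduction} the latter are integral in the coordinates of $\cX(G)$ and $\cX(H)$. So every coefficient of $f_0^{\dv}$ is integral.

(a) $\Rightarrow$ (b). Let $\psi:\Lie(G)_1\to\Lie(H)_1$ be the restriction of $f$. The adjoint action $v\mapsto v^x$ of $G_{\red}$ induces the adjoint action of $\hy(G_{\red})$ inside $\hy(G)$ \cite[Proposition 5.17]{HMT}, and $f$ preserves the latter. So the graph of $f_0$ lies in the subgroup
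\[
K=\{(x,y)\in\hat G\times\hat H\mid\psi(v^x)=\psi(v)^y\ \text{for all}\ v\in\Lie(G)_1\},
\]
which has convergent equations. Proposition \ref{prop:even} gives a convergent $\phi_0$ which agrees with $f_0$ on $\hat G_{[r]}$ and has its graph in $K$. As $\Lie(\phi_0)=\Lie(f_0)$, we have
\[
[\psi(v),\psi(w)]=\Lie(\phi_0)([v,w]),\qquad v,w\in\Lie(G)_1.
\]
Thus $(\phi_0,\psi)$ is a morphism of Harish-Chandra pairs on a small open subgroup. By the category equivalence \cite[Theorem 6.3]{HMT}, it comes from a unique local morphism $\phi$ with $\phi_{\red}=\phi_0$ and $\Lie(\phi)_1=\psi$.

The maps $\hy(\phi)$ and $f$ agree on the subalgebra generated by $\hy(\hat G_{[r]})$ and $\Lie(G)_1$. As $r$ grows, these subalgebras exhaust $\hy(G)$ \cite[Section 3.4]{HMT}. This proves (b).

If $\hat G^{\ab}$ is $p$-divisible, we may take $\phi_0=f_0$, and then $\hy(\phi)=f$. A local morphism is determined by $(\phi_0,\psi)$, so (a) implies (c). Clearly (c) implies (b). \qed

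\subsection{Consequences}

\begin{corollary}\label{cor:invariant}
Two super Lie groups $G$ and $H$ over $\Bbbk$ are locally isomorphic if and only if some isomorphism $\hy(G)\simeq\hy(H)$ induces an isomorphism $\cX(G)\simeq\cX(H)$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{thm:main} with $U=\Lie(G)$. Then $\phi_{\red}$ is locally invertible and $\Lie(\phi)_1$ is bijective. So $\phi$ is locally an isomorphism of Harish-Chandra pairs.
\end{proof}

\begin{corollary}\label{cor:automatic}
We have the following.
\begin{itemize}
\item[(1)] If $X(G)$ is isoclinic, every super Lie group $H$ with $\hy(H)\simeq\hy(G)$ is locally isomorphic to $G$.
\item[(2)] Suppose that $H_{\red}$ has an analytic representation with injective differential. Then $X(H)$ is a torus, and every map $\hy(G)\to\hy(H)$ satisfies Theorem \ref{thm:main}~(b).
\item[(3)] If $\hat G=[\hat G,\hat G]$, then for every $H$ the functor $\hy$ gives a bijection from the local morphisms $G\to H$ onto the maps $\hy(G)\to\hy(H)$.
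\end{itemize}
\end{corollary}

\begin{proof}
In Part 2, $X(H)$ is a torus by Proposition \ref{prop:split}~(1) and (2). In Part 3, $X(G)=0$. So in all three cases the maps in question are admissible, by Lemma \ref{lem:isoclinic}.
\end{proof}

\begin{example}
Let $\mathcal{A}$ and $\mathcal{B}$ be abelian schemes over $\fo$ whose generic fibres have $p$-rank $0$. The Lie groups $\mathcal{A}(\bK)$ and $\mathcal{B}(\bK)$ have isomorphic hyper-algebras exactly when $\mathcal{A}[p^\infty]\simeq\mathcal{B}[p^\infty]$ over $\bK$. They are locally isomorphic exactly when $\mathcal{A}[p^\infty]\simeq\mathcal{B}[p^\infty]$ over $\fo$. In particular the germ of $\mathcal{A}(\bK)$ determines the Newton polygon of the special fibre.
\end{example}

\section{Super Lie groups with the same hyper-super-algebra}\label{sec:fibre}

\subsection{The classification}
Suppose $\Bbbk=\bK$. A \emph{model} of a $p$-divisible formal group $X$ is a $p$-divisible law $\cY$ over $\fo$ together with a formal isomorphism $\cY_{\bK}\simeq X$, taken up to compatible isomorphism. By Theorem \ref{thm:reduction}, a model is the same as an analytic structure on $X$. The automorphism group of $\hy(G)$ acts on the set of models of the formal group $X(G)$.

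\begin{theorem}\label{thm:fibre}
Let $G$ be a super Lie group over an algebraically closed complete field of characteristic $p$.
\begin{itemize}
\item[(1)] The assignment $H\mapsto\cX(H)$ is a bijection from the local isomorphism classes of super Lie groups $H$ with $\hy(H)\simeq\hy(G)$ onto the orbits of $\operatorname{Aut}\hy(G)$ on the models of $X(G)$.
\item[(2)] There is only one such class if and only if $X(G)$ is isoclinic.
\end{itemize}
\end{theorem}

\subsection{A divergent slope decomposition}
In this subsection $\Bbbk$ is arbitrary. Give each $X_{a,b}$ the analytic structure defined by coordinates over $\mathbb{F}_p$. By Lemma \ref{lem:isoclinic}, every endomorphism of a product of these germs converges.

\begin{prop}\label{prop:exotic}
Let $X=X_{a,b}$ and $X'=X_{a',b'}$ with $ab'>a'b$. The formal group $X\times X'$ has an analytic structure over $\Bbbk$ in which the idempotent with image $X'$ diverges. The resulting germ is not isomorphic to the product germ, even over $\bK$.
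\end{prop}

\begin{proof}
Let $e$ and $e'$ be the generators of the Cartier modules. For $j\ge0$ write $aj=a's_j+i_j$ with $0\le i_j<a'$, and put
\[
v_j=b'(s_j+1)-bj,\qquad m_j=V^{v_j}F^{i_j}e'.
\]
We have $v_j>0$, since $s_j+1>aj/a'$. Moreover,
\[
a'v_j+b'i_j=a'b'+j(ab'-a'b),
\]
so the pairs $(v_j,i_j)$ are distinct and $v_j\to\infty$. The relation $F^{a'}e'=V^{b'}e'$ gives $F^am_j=V^bm_{j+1}$.

Choose $c\in\Bbbk$ with $|c|>1$, and put
\[
c_j=c^{\,p^{j(a+b)}},\qquad\nu=\sum_{j\ge0}[c_j]m_j\in M(X').
\]
Then $F^a[c_j]m_j=V^b[c_{j+1}]m_{j+1}$. Hence $\eta=e-\nu$ satisfies
\[
F^a\eta=V^b\eta+V^b[c]V^{b'}e'.
\]
For every $\lambda\ne0$, the expansion
\[
[\lambda]\nu=\sum_jV^{v_j}\big[(\lambda c_j)^{p^{v_j}}\big]F^{i_j}e'
\]
has non-integral coefficients, so $[\lambda]\nu$ is not an integral curve. Thus $\nu$ diverges in $X'$.

Put $\varepsilon=c^{-1}$ and $\eta_i=[\varepsilon]F^i\eta$ for $0\le i<a$. The $\eta_i$ and the $F^ie'$, $0\le i<a'$, form a $V$-basis of $M(X\times X')$. Its structure equations are those of $X'$ together with
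\begin{align*}
F\eta_i&=[\varepsilon^{p-1}]\eta_{i+1}\qquad(i<a-1),\\
F\eta_{a-1}&=V^b[\delta]\eta_0+V^{b+b'}[\delta^{p^{b'}}]e',\qquad\delta=\varepsilon^{p^{b+1}-1}.
\end{align*}
They are integral. By Cartier's theorem they define a law over the valuation ring of $\Bbbk$. This gives an analytic structure on $X\times X'$ in which the new $V$-basis converges.

The curves $F^ie'$ parametrize $X'$. So $X'$ is a convergent subgroup, and it carries its original analytic structure. The idempotent sends the convergent curve $\eta$ to the divergent curve $-\nu$.
\end{proof}

\begin{example}
Take $X=\Gm$, and let $X'=X_{1,1}$ be the group of dimension $1$ and height $2$. We obtain two commutative Lie groups of dimension $2$ over $\mathbb{F}_p((T))$ with isomorphic hyper-algebras. No open subgroup of one is analytically isomorphic to an open subgroup of the other. By Corollary \ref{cor:automatic}~(1) this cannot happen in dimension $1$.
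\end{example}

\subsection{Proof of the theorem}
(1) The map is well defined and injective by Corollary \ref{cor:invariant}. For surjectivity, put $S=\hat G$, $X=X(G)$ and $P=P_S$. Let $\cY$ be a model of $X$, and write $Y$ for $X$ with the corresponding analytic structure.

The center $Z$ of $S$ has convergent equations. So $Z_{\sm}$ is convergent by Lemma \ref{lem:Artin}, and hence so is $(Z_{\sm})^{\dv}$. The smooth subgroup $P$ is the kernel of a homomorphism from $(Z_{\sm})^{\dv}$ to a torus. It is therefore convergent, by Lemma \ref{lem:isoclinic}. So $L=S/P$ is a Lie germ.

Let $\pi:S\to Y$ be the projection onto $S^{\ab}$ followed by $[p^n]$, with $n\gg0$. Let $\chi:Y\to\Gm^m$ be the projection onto the torus factor. Then $\chi\circ\pi$ kills $P$, and induces $\lambda:L\to\Gm^m$. Both $\lambda$ and $\chi$ converge by Lemma \ref{lem:isoclinic}. The subgroup
\[
I=\{(l,y)\in L\times Y\mid\lambda(l)=\chi(y)\}
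\]
is formally isomorphic to $L\times X^{\lc}$. So it is smooth, and hence convergent. By Proposition \ref{prop:split}~(2), the natural homomorphism $u:S\to I$ is an isogeny.

Choose an isogeny $v:I\to S^{(q)}$ with $v\circ u=\Fr^r$, and give $S^{(q)}$ the quotient structure of Lemma \ref{lem:quotient}. Taking $q$-th roots of coefficients, we obtain a new analytic structure $S'$ on $S$ for which $\Fr^r:S'\to S^{(q)}$ converges. By Lemma \ref{lem:cancel}~(2), $u:S'\to I$ converges. Hence so do $S'\to L$ and $\pi:S'\to Y$. The map $(S')^{\dv}\to Y$ induced by $\pi$ is $[p^n]$. So Lemma \ref{lem:cancel} shows that the identity $(S')^{\dv}\to Y$ converges.

The action of $S$ on $\Lie(G)_1$ kills $P$ by Proposition \ref{prop:split}~(1). It thus comes from a convergent representation of $L$, and so it converges on $S'$. A small Lie group with germ $S'$, together with $\Lie(G)_1$ and its bracket, is therefore a Harish-Chandra pair. Let $H$ be the corresponding super Lie group.

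The hyper-super-algebra of a super Lie group is presented by generators and relations in terms of the even hyper-algebra, its action on the odd part, and the bracket \cite[Sections 6.2--6.3]{HMT}. These data are the same for $G$ and $H$. So $\hy(H)=\hy(G)$, and $\cX(H)=\cY$.

(2) The ``if'' part is Corollary \ref{cor:automatic}~(1). Suppose that $X$ is not isoclinic. Choose an isogeny $w:X_0\to X$, where $X_0$ is a product of groups $X_{a,b}$. In the product analytic structure, all endomorphisms of $X_0$ converge. Proposition \ref{prop:exotic}, applied to two factors of different slopes, gives a second structure in which some endomorphism diverges. Each structure induces one on $X$ by Lemma \ref{lem:quotient}.

Fix either structure, and take an isogeny $w':X\to X_0$ with $w'w=[p^n]$. It converges by Lemma \ref{lem:cancel}~(1). By both parts of that lemma, an endomorphism $g$ of $X$ converges if $w'gw$ does, and an endomorphism $g_0$ of $X_0$ converges if $wg_0w'$ does. So all endomorphisms of $X$ converge in the first structure, but not in the second. The two models are therefore not in the same orbit. \qed

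\begin{rem}
We do not determine which hyper-algebras come from Lie groups. Not every smooth one of finite type does. Let $\theta(y)=\sum c_iy^{p^i}$ be a divergent additive series, and consider the formal group
\[
(x,y,z)(x',y',z')=\big(x+x',\ y+y',\ z+z'+xy'+x^p\theta(y')\big).
\]
Both $y$ and $\theta(y)$ are matrix coefficients of conjugation, so both would converge in any analytic structure. Then $y$ would be part of a system of analytic coordinates, and $\theta$ would converge.
\end{rem}

\end{document}
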